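\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\newtheorem{itheorem}{\sc Theorem}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Alg}{\mathscr{A}lg}
\newcommand{\Ch}{\mathscr{C}h}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Weq}{\mathrm{Weq}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\Cobar}{\mathrm{Cobar}}
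\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sY}{\mathscr{Y}}

\title{\sc Leinster $n$-monoids in dg algebras model $E_{n+1}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.7in}{{\sc Abstract.}
Shoikhet assigned a $C_\bullet(E_2,\kk)$-algebra to a \emph{graded} Leinster monoid in dg algebras over a field $\kk$ of characteristic $0$. We remove the grading and the assumption on $\kk$, pass to $n$-fold monoids, and prove that the conversion can be reversed. For every commutative ring $\kk$ and every $n\ge1$, we obtain a functor from Leinster $n$-monoids in flat dg algebras to strict $C_\bullet(E_{n+1},\kk)$-algebras which is an equivalence of homotopy theories. Over a field, flatness is automatic. For $n=1$ we show that the explicit construction $\Cobar(\BAR(X))$ makes sense without any grading and is itself an equivalence, onto the cohomologically unital brace algebras.}
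\end{center}}

\section*{\sc Introduction}

\subsection{}
A Leinster monoid [Le] in a monoidal category with weak equivalences consists of objects $X_m$, $m\ge0$, which play the role of the tensor powers of a monoid. They are related by multiplication and unit maps, and by coassociative weak equivalences
$$\beta_{a,b}\colon X_{a+b}\to X_a\otimes X_b .$$
If the category is symmetric monoidal, the definition can be iterated. This gives Leinster $n$-monoids, with components $X_{m_1,\dots,m_n}$.

These objects are the middle step in Shoikhet's approach to the generalized Deligne conjecture. In [Sh1], the derived endomorphism algebra of the unit of a suitable monoidal abelian category is realized as the first component of a Leinster monoid in the category $\Alg(\kk)$ of dg algebras. The main theorem of [Sh2] converts such a monoid $X$ into a strict algebra over the chain operad $C_\bullet(E_2,\kk)$ of little discs, by means of the complex $\Cobar(\BAR(X))$. It assumes that $\kk$ is a field of characteristic $0$ and that $X$ is \emph{graded}: each $X_m$ carries a $\mathbb Z^m$-grading compatible with the product and with $\beta$.

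This leaves three questions. The first is whether the grading is needed; in the Introduction of [Sh2] it is suggested that the $E_2$-structure of an ungraded monoid has no classical counterpart. The second is what happens for $n>1$. The third is whether Leinster monoids carry exactly the same information as $E_2$-algebras. We answer all three.

\subsection{\sc Earlier work}
As observed in [Sh2], a conversion in one direction exists at the level of $\infty$-categories; it comes from the Dunn--Lurie additivity theorem [L2, 5.1.2.2]. Lowen and Van den Bergh [LV] later gave a direct $B_\infty$-model for the derived endomorphisms of the unit, which bypasses Leinster monoids. Neither result says which $E_2$-algebras, or which maps between them, come from strict Leinster monoids.

In simplicial sets, where Leinster monoids are Segal monoids, the comparison with strict monoids is a theorem of Bergner [Be]. In complexes, Hinich [H1] rectifies algebras over operads, and also \emph{lax} monoidal functors whose structure maps are quasi-isomorphisms. Colax functors are coalgebraic objects and are not covered by his method; for rectification of coalgebras in complexes over a field, see [PRY]. Our situation has two further difficulties. The tensor product of dg algebras does not preserve coproducts, so $\Alg(\kk)$ is not a monoidal model category. And for $n>1$ one must take Leinster monoids in the category of Leinster monoids, which comes with no model structure.

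\subsection{\sc The results}
Let $\kk$ be any commutative ring. Call a complex \emph{flat} if its terms are flat and tensoring with it preserves acyclic complexes. Let $\Alg^\flat(\kk)$ be the category of dg algebras which are flat as complexes. Flatness ensures that $X_a\otimes X_b$ is the derived tensor product; over a field, $\Alg^\flat(\kk)=\Alg(\kk)$. We write $\sL_n$ for Leinster $n$-monoids, and $[W^{-1}]$ for the $\infty$-categorical localization at the weak equivalences.

\begin{itheorem}[Main Theorem, proven in Section \ref{sec:main}]\label{thm1}
For every commutative ring $\kk$ and every $n\ge1$ there is a functor of ordinary categories
$$\sY_n\colon \sL_n(\Alg^\flat(\kk))\to\Alg(C_\bullet(E_{n+1},\kk))$$
with the following properties.
\begin{itemize}
\item[(i)] It takes weak equivalences to quasi-isomorphisms, and the underlying $A_\infty$-algebra of $\sY_n(X)$ is quasi-isomorphic to the dg algebra $X_{1,\dots,1}$.
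\item[(ii)] It induces an equivalence of $\infty$-categories
$$\sL_n(\Alg^\flat(\kk))[W^{-1}]\ \simeq\ \Alg(C_\bullet(E_{n+1},\kk))[W^{-1}].$$
\end{itemize}
\end{itheorem}

Thus every $E_{n+1}$-algebra comes from a strict Leinster $n$-monoid in dg algebras, unique up to weak equivalence, and all mapping spaces agree. The substance of the theorem is (ii), which to our knowledge is new even for $n=1$ and $\kk=\mathbb Q$.

For $n=1$ the equivalence can also be realized by the formula of [Sh2], with the signs placed differently.

\begin{itheorem}[proven in Sections \ref{sec:bar} and \ref{sec:two}]\label{thm2}
For every Leinster monoid $X$ in $\Alg^\flat(\kk)$, graded or not, the formulas \eqref{eq:bar} define a dg bialgebra $\BAR(X)$. The non-unital cobar-complex $\sY(X)=\Cobar(\BAR(X))$ is a brace algebra, and in particular a $B_\infty$-algebra. As a non-unital dg algebra it is naturally quasi-isomorphic to $X_1$.

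The functor $\sY$ induces an equivalence of $\sL_1(\Alg^\flat(\kk))[W^{-1}]$ with a subcategory of the localization of brace algebras at quasi-isomorphisms. This subcategory consists of the algebras whose cohomology ring has a unit and of the morphisms preserving that unit.
\end{itheorem}

For $n\ge2$ the functor $\sY_n$ is obtained by rectification, and we give no closed formula for it. We also do not treat the relaxed variant of Leinster $n$-monoids introduced in [Sh1].

\subsection{\sc The techniques}
We build a strict monoid from a homotopy coherent one component by component, placing $X_m$ between a latching and a matching object. This is Reedy's method, applied to the category of necklaces [DS]; the Reedy structure of that category is studied in [BMM]. We need a form of the method for \emph{monoidal} functors into an $\infty$-category, which is Proposition \ref{prop:cell}.

The latching diagram of $X_m$ contains no tensor products. The matching diagram does, and we control it by a linear fact: on a finite meet-semilattice, a tensor product of flasque diagrams is flasque. We record what the induction uses in the notion of a \emph{lifting structure}. The key point is that lifting structures pass from a category to its category of colax functors, so that all $n$ are treated at once.

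Theorem \ref{thm2} follows from Theorem \ref{thm1}, a rigidity property of $E_2$-algebras, and the computation of one bracket in an explicit example.

\subsection{\sc Organization of the paper}
Section \ref{sec:neck} contains the definitions. Lifting structures are introduced in Section \ref{sec:lift} and constructed for dg algebras in Section \ref{sec:dg}. Section \ref{sec:main} proves Theorem \ref{thm1}, and Sections \ref{sec:bar} and \ref{sec:two} prove Theorem \ref{thm2}. Two technical proofs, independent of the rest, are postponed to Sections \ref{sec:cell} and \ref{sec:rigid}.

\section{\sc Leinster monoids and necklaces}\label{sec:neck}

\subsection{}
Complexes are unbounded and cohomologically graded. Dg algebras are associative and, unless stated otherwise, unital. Ordinary categories are identified with their nerves, and large categories are treated as small in a larger universe.

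Flat complexes are closed under tensor products, filtered colimits, retracts, extensions and kernels of surjections between them, and they include the projectively cofibrant complexes. The tensor product preserves quasi-isomorphisms of flat complexes. The localization of the category $\Ch^\flat(\kk)$ of flat complexes is the symmetric monoidal derived $\infty$-category $\sD(\kk)$.

Let $\Delta_+$ be the category of the ordered sets $\underline m=\{1,\dots,m\}$, $m\ge0$, and monotone maps, with ordinal sum as its monoidal product. It is the category $\Delta_0^{\mathrm{opp}}$ of [Sh2].

\begin{defn}
Let $\sM$ be a symmetric monoidal category with a class of weak equivalences closed under $\otimes$. A \emph{pre-monoid} in $\sM$ is a colax monoidal functor $X\colon\Delta_+\to\sM$, normalized as in [Sh2]: $X_0$ is the unit and the counit is the identity. It is a \emph{Leinster monoid} if all the colax maps $\beta_{a,b}$ are weak equivalences.

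Leinster monoids form a symmetric monoidal category $\sL(\sM)$, with componentwise tensor product and weak equivalences. We put $\sL_0(\sM)=\sM$ and $\sL_n(\sM)=\sL(\sL_{n-1}(\sM))$.
\end{defn}

\subsection{\sc Necklaces}
A \emph{necklace} is a finite, possibly empty, sequence $T=(t_1,\dots,t_r)$ of positive integers. We view it as the ordered set $|T|=\underline{t_1+\dots+t_r}$ divided into consecutive intervals of sizes $t_i$, its \emph{beads}. A morphism $T\to T'$ is a monotone map $|T|\to|T'|$ such that two elements lie in the same bead whenever their images do. Under concatenation, necklaces form a strict monoidal category $\sN$, opposite to the category of [DS].

For a monoidal $\infty$-category $\sC$, let
$$\Pre(\sC)=\Fun^\otimes(\sN,\sC)$$
be the $\infty$-category of strong monoidal functors. If $\sC$ is an ordinary category, this is equivalent to the category of pre-monoids (cf.\ [LM, Section 3]). Indeed, a pre-monoid gives $X(T)=X_{t_1}\otimes\dots\otimes X_{t_r}$. A morphism $f\colon T\to T'$ acts by first using $\beta$ to cut $T$ into the preimages of the beads of $T'$, and then applying the restriction of $f$ to each preimage. Conversely, $X_m$ is the value on $(m)$, and $\beta_{a,b}$ is the value on $(a+b)\to(a,b)$.

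The functor $\Pre$ preserves products. So for symmetric monoidal $\sC$, the $\infty$-category $\Pre(\sC)$ is symmetric monoidal under the pointwise tensor product, and we can form the iterates $\Pre^n(\sC)$. When we regard $\sC$ as an $\infty$-category, its weak equivalences are by convention the equivalences. Thus $\sL(\sC)\subset\Pre(\sC)$ is the full subcategory of functors inverting all maps $(a+b)\to(a,b)$, and $\sL_n(\sC)$ is a full subcategory of $\Pre^n(\sC)$.

\begin{lemma}\label{lem:add}
For a symmetric monoidal $\infty$-category $\sC$ there is an equivalence $\sL_n(\sC)\simeq\Alg_{E_n}(\sC)$ which takes $X$ to an algebra with underlying object $X_{1,\dots,1}$.
\end{lemma}
\begin{proof}
The monoidal functor $|-|\colon\sN\to\Delta_+$ has a fully faithful left adjoint, which sends $\underline m$ to $(m)$ for $m>0$ and $\underline0$ to the empty necklace. Hence it is the localization at the bijective morphisms [L1, 5.2.7.12]. These are generated under composition and $\otimes$ by the identities and the maps $(a+b)\to(a,b)$. By the universal property of monoidal localization [L2, 4.1.7.4], $\sL(\sC)\simeq\Fun^\otimes(\Delta_+,\sC)$. This is $\Alg_{E_1}(\sC)$, because $\Delta_+$ is the monoidal envelope of the associative operad [L2, 2.2.4.9].

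The equivalence is natural in $\sC$ and both sides preserve products, so it is symmetric monoidal. Now iterate, using additivity: $\Alg_{E_p}(\Alg_{E_q}(\sC))\simeq\Alg_{E_{p+q}}(\sC)$ [L2, 5.1.2.2].
\end{proof}

\subsection{\sc Adding one component}\label{ss:cells}
Call a morphism of necklaces a \emph{quotient} if it is surjective. Call it an \emph{inclusion} if it is injective and the beads of the source are induced from those of the target. Every morphism $f$ factors uniquely as a quotient followed by an inclusion, through a necklace $\im f$.

The inclusions into $T$ form the poset of subsets of $|T|$. To give a quotient of $T$, one decides for each pair of adjacent elements of a bead whether to keep it, to cut between the two elements, or to merge them. Let $\Lambda$ be the three-element poset
$$\text{cut}\ >\ \text{keep}\ <\ \text{merge}.$$
Then the quotients of $T$ form the poset $\prod_i\Lambda^{t_i-1}$.

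For $m\ge1$, let $P_m$ be the poset of subsets of $\underline m$. Form a poset $K_m$ by placing $\Lambda^{m-1}$ above $P_m$ and identifying the least element of the former with the greatest element of the latter. Call this element $o$, and put $\partial K_m=K_m\setminus o$. The inclusions into $(m)$ and the quotients of $(m)$ define a functor $\kappa\colon K_m\to\sN$ with $\kappa(o)=(m)$.

Let $\sN_m\subset\sN$ be the full subcategory of necklaces all of whose beads have size at most $m$, and put $\Pre_{\le m}(\sC)=\Fun^\otimes(\sN_m,\sC)$. Note that $\kappa(\partial K_m)\subset\sN_{m-1}$.

\begin{prop}\label{prop:cell}
For every monoidal $\infty$-category $\sC$, one has $\Pre_{\le0}(\sC)\simeq *$ and $\Pre(\sC)\simeq\lim_m\Pre_{\le m}(\sC)$. For $m\ge1$, restriction gives an equivalence
$$\Pre_{\le m}(\sC)\ \simeq\ \Pre_{\le m-1}(\sC)\times_{\Fun(\partial K_m,\sC)}\Fun(K_m,\sC).$$
\end{prop}

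\begin{lemma}\label{lem:posets}
Let $Q,Q'$ be posets, $x\in Q$ and $x'\in Q'$. The inclusion of the union of nerves
$$(Q\setminus x)\times Q'\ \cup\ Q\times(Q'\setminus x')$$
into the nerve of $(Q\times Q')\setminus(x,x')$ is a categorical equivalence.
\end{lemma}

Both statements are proven in Section \ref{sec:cell}.

\section{\sc Lifting structures}\label{sec:lift}

\subsection{}
Let $p\colon\sA\to\sB$ be a functor from an ordinary category to an $\infty$-category, and let $K'\to K$ be a map of simplicial sets. A \emph{lifting problem} for $K'\to K$ against $p$ is a point of the homotopy pullback
$$\Map(K',\sA)\times_{\Map(K',\sB)}\Map(K,\sB),$$
where $\Map$ is the space of functors and their equivalences. Its \emph{space of solutions} is the homotopy fibre of $\Map(K,\sA)$ over this point. These notions are invariant under categorical equivalences of $K'$ and $K$.

By a \emph{semilattice} we mean a finite nonempty poset with binary meets. A finite poset $J$ is \emph{good} if $J_{\ge j}$ is a semilattice for every $j\in J$. Semilattices, such as $\Lambda$, are good. Products of good posets are good, and so are their \emph{up-sets}, that is, their upward closed subsets.

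\begin{defn}\label{def:lift}
Suppose that $p$ is symmetric monoidal. A \emph{lifting structure} on $p$ consists of a class of \emph{cofibrant} diagrams in $\sA$, indexed by finite posets, and a class of \emph{fibrant} diagrams in $\sA$, indexed by good posets. Both classes must be invariant under isomorphism and satisfy the following conditions.
\begin{itemize}
\item[(L1)] A diagram on $I$ is cofibrant if and only if it is cofibrant on every $I_{\le i}$. A diagram on $J$ is fibrant if and only if it is fibrant on every $J_{\ge j}$.
\item[(L2)] Constant diagrams with value the monoidal unit are cofibrant.
\item[(L3)] If $J,U,V$ are semilattices and $F\colon J\times U\to\sA$, $G\colon J\times V\to\sA$ are fibrant, then the diagram $(j,u,v)\mapsto F(j,u)\otimes G(j,v)$ is fibrant.
\item[(L4)] Let $Q$ be a finite poset and $x\in Q$, with $Q_{\ge x}$ a semilattice. Every lifting problem for $Q\setminus x\subset Q$ which is cofibrant on $Q_{<x}$ and fibrant on $Q_{>x}$ has a solution which is cofibrant on $Q_{\le x}$ and fibrant on $Q_{\ge x}$.
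\end{itemize}
\end{defn}

The nerve of $Q$ is the union of the nerve of $Q\setminus x$ and the nerve of $Q_{\le x}\cup Q_{\ge x}$. So it suffices to check (L4) when every element of $Q$ is comparable with $x$.

\begin{lemma}\label{lem:up}
Let $p$ have a lifting structure, let $J$ be good, and let $J'\subset J$ be an up-set. Every lifting problem for $J'\subset J$ which is fibrant on $J'$ has a fibrant solution.
\end{lemma}
\begin{proof}
Add the missing elements one at a time, always choosing a maximal one $x$, and apply (L4). At each step $Q_{<x}$ is empty, and the empty diagram is cofibrant by (L1).
\end{proof}

\subsection{\sc The induction step}
A diagram $F\colon Q\to\Pre(\sA)$ gives diagrams
$$F^m\colon Q\times K_m\to\sA,\qquad F^m(q,z)=F(q)(\kappa z).$$
Given a lifting structure on $p$, call $F$ \emph{cofibrant} if $F^m$ is cofibrant on $Q\times P_m$ for all $m\ge1$. For good $Q$, call $F$ \emph{fibrant} if $F^m$ is fibrant on $Q\times\Lambda^{m-1}$ for all $m\ge1$.

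\begin{theorem}\label{thm:transfer}
These classes form a lifting structure on $\Pre(p)\colon\Pre(\sA)\to\Pre(\sB)$.
\end{theorem}
\begin{proof}
Conditions (L1) and (L2) follow at once from those for $p$. The tensor product of pre-monoids is pointwise, so (L3) follows from (L3) for $p$ with $J\times\Lambda^{m-1}$ in place of $J$.

Consider a lifting problem against $\Pre(p)$ as in (L4). Let $S_m$ be the space of solutions of the induced problem against $\Pre_{\le m}(p)$. By Proposition \ref{prop:cell}, the space of all solutions is $\lim S_m$, and $S_0$ is contractible. By the same proposition, each fibre of $S_m\to S_{m-1}$ is the space of solutions of a lifting problem against $p$ for
\begin{equation}\label{eq:box}
(Q\setminus x)\times K_m\ \cup\ Q\times\partial K_m\ \subset\ Q\times K_m .
\end{equation}
We choose compatible points of the $S_m$ by induction, so that
\begin{equation}\label{eq:ind}
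F^m\text{ is cofibrant on }Q_{\le x}\times P_m\text{ and fibrant on }Q_{\ge x}\times\Lambda^{m-1}.
\end{equation}

Put $R=Q\times K_m$ and $y=(x,o)$. By Lemma \ref{lem:posets}, the problem \eqref{eq:box} is a lifting problem for $R\setminus y\subset R$. The two posets in \eqref{eq:ind} are $R_{\le y}$ and $R_{\ge y}$, and the latter is a semilattice. So (L4) for $p$ completes the step, provided the given diagram is cofibrant on $R_{<y}$ and fibrant on $R_{>y}$. We verify this using (L1).

Let $(q,S)<y$, and consider the diagram on $R_{\le(q,S)}$. If $q<x$, it is cofibrant by the hypothesis on $Q_{<x}$. If $q=x$, then $S$ has $l<m$ elements. For $l>0$ the diagram is $F^l$ on $Q_{\le x}\times P_l$, which is cofibrant by induction. For $l=0$ it is constant at the unit, and (L2) applies.

Let $(q,T)>y$, and consider the diagram on $R_{\ge(q,T)}$. If $q>x$, it is fibrant by the hypothesis on $Q_{>x}$. If $q=x$, then $T=(t_1,\dots,t_r)$ with all $t_i<m$. The diagram is then
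$$Q_{\ge x}\times\prod_i\Lambda^{t_i-1}\to\sA,\qquad (q',z_1,\dots,z_r)\mapsto F^{t_1}(q',z_1)\otimes\dots\otimes F^{t_r}(q',z_r).$$
Each factor is fibrant by induction, so the product is fibrant by repeated use of (L3).
\end{proof}

\section{\sc Lifting structures on dg algebras}\label{sec:dg}

\subsection{}
We use only the following properties of $\Alg(\kk)$.

\begin{defn}
A \emph{category of dg type} is a model category $\sM$ with functorial factorizations, together with a symmetric monoidal structure and a symmetric monoidal functor ``underlying complex'' to complexes of $\kk$-modules, such that:
\begin{itemize}
\item[(a)] this functor preserves finite limits, and the fibrations and weak equivalences are exactly the morphisms sent to surjections and to quasi-isomorphisms, respectively;
\item[(b)] the monoidal unit is an initial object;
\item[(c)] cofibrant objects are flat, and a trivial cofibration with flat source has flat target.
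\end{itemize}
\end{defn}

The category $\Alg(\kk)$, with its usual model structure, is of dg type. A cofibrant dg algebra is cofibrant as a complex [SS, Theorem 4.1]. A trivial cofibration out of $A$ is a retract of a map $A\to\bigoplus_{r\ge0}A\otimes(V\otimes A)^{\otimes r}$, with $V$ a contractible complex of free modules. These two facts give (c).

Let $\sM$ be of dg type, and let $\sM^\flat$ be the full subcategory of flat objects. Cofibrant replacement shows that $\sM^\flat[W^{-1}]$ is equivalent to $\sM_\infty:=\sM[W^{-1}]$. The tensor product preserves weak equivalences in $\sM^\flat$, so we get a symmetric monoidal localization functor
$$\gamma\colon\sM^\flat\to\sM_\infty .$$

\subsection{\sc Flasque diagrams}
Let $F$ be a diagram of complexes on a finite poset $J$. For an up-set $O\subset J$ put $F(O)=\lim_OF$. Call $F$ \emph{flasque} if its values are flat and each map $F(j)\to F(J_{>j})$ is surjective.

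For a flat complex $N$ and $j\in J$, let $N^{[j]}$ be the diagram which is constant with value $N$ on $J_{\le j}$ and zero elsewhere. Call such diagrams \emph{elementary}.

\begin{lemma}\label{lem:flasque}
A diagram is flasque if and only if it is a finite iterated extension of elementary diagrams. Flasque diagrams satisfy {\rm(L3)}.
\end{lemma}
\begin{proof}
The complex $N^{[j]}(O)$ is $N$ if $j\in O$ and is zero otherwise, so $N^{[j]}$ is flasque. An extension of flasque diagrams is flasque, by a diagram chase using the left exactness of limits.

Conversely, let $F$ be flasque, and let $N_j$ be the kernel of $F(j)\to F(J_{>j})$. If $j$ is minimal in an up-set $O$, then $F(O)=F(O\setminus j)\times_{F(J_{>j})}F(j)$. This gives an exact sequence
$$0\to N_j\to F(O)\to F(O\setminus j)\to0 .$$
By induction on the size of $O$, all $N_j$ and all $F(O)$ are flat. Number the elements of $J$ so that each $O_s=\{j_1,\dots,j_s\}$ is an up-set, and put $F_s(i)=F(O_s\cap J_{\ge i})$. Then $F_0=0$, $F_{|J|}=F$, and $F_s\to F_{s-1}$ is surjective with kernel $N_{j_s}^{[j_s]}$. This proves the first claim.

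Tensoring with a flat complex is exact, so it suffices to check (L3) for elementary diagrams. The product of $N^{[(j,u)]}$ and $M^{[(j',v)]}$ is the elementary diagram $(N\otimes M)^{[(j\wedge j',u,v)]}$.
\end{proof}

\subsection{\sc Two lifting structures}
Call a diagram $F\colon I\to\sM^\flat$ \emph{cofibrant} if each map $\colim_{I_{<i}}F\to F(i)$ is a cofibration in $\sM$. Call a diagram on a good poset \emph{fibrant} if its underlying diagram of complexes is flasque. These are the usual Reedy conditions.

Let $\Weq$ be the full subcategory of the arrow category of $\sM^\flat$ spanned by the weak equivalences. It is symmetric monoidal. Call a diagram $Y\to Y'$ in $\Weq$ \emph{fibrant} if $Y'$ is fibrant. Call it \emph{cofibrant} if each map
$$Y(i)\sqcup_{\colim_{I_{<i}}Y}\colim_{I_{<i}}Y'\longrightarrow Y'(i)$$
is a trivial cofibration.

\begin{prop}\label{prop:base}
These classes define lifting structures on $\gamma\colon\sM^\flat\to\sM_\infty$ and on the source functor $s\colon\Weq\to\sM^\flat$.
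\end{prop}
\begin{proof}
In both cases (L1) is clear, (L2) follows from (b), and (L3) is Lemma \ref{lem:flasque}. For (L4), assume that $Q=I\cup\{x\}\cup J$, with $I=Q_{<x}$ and $J=Q_{>x}$.

Consider $\gamma$ first, and let $F$ be the given strict diagram on $I\cup J$. Put $L=\colim_IF$ and $R=\lim_JF$. We use two standard facts on model categories [Ci, Chapter 7, in particular 7.6.13]. First, by the Reedy conditions, $L$ is cofibrant, $R$ is fibrant, and they are also the colimit and the limit in $\sM_\infty$. Second, localization commutes with taking the slice under a cofibrant object or over a fibrant object.

By the first fact, the $\infty$-category of extensions of $\gamma F$ to $Q$ is that of factorizations of $L\to R$ in $\sM_\infty$. By the second, it is the localization of the model category of strict factorizations $L\to Z\to R$. So the given extension is equivalent to one in which $L\to Z$ is a cofibration and $Z\to R$ is a fibration. Then $Z$ is cofibrant, hence flat, and $F(x)=Z$ is the required solution.

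Now consider $s$. We are given $Y$ on $Q$ and $Y\to Y'$ on $I\cup J$. The map $\colim_IY\to\colim_IY'$ is a trivial cofibration, hence so is its pushout $Y(x)\to L$. Factor the natural map $L\to\lim_JY'$ as a trivial cofibration $L\to Y'(x)$ followed by a fibration. Then $Y(x)\to Y'(x)$ is a trivial cofibration, so $Y'(x)$ is flat by (c). This is the required solution.
\end{proof}

\section{\sc A proof of Theorem \ref{thm1}}\label{sec:main}

\subsection{\sc Rectification}
\begin{theorem}\label{thm:general}
For every category $\sM$ of dg type and every $n\ge1$, the functor $\gamma$ induces an equivalence
$$\sL_n(\sM^\flat)[W^{-1}]\ \simeq\ \sL_n(\sM_\infty)\ \simeq\ \Alg_{E_n}(\sM_\infty).$$
\end{theorem}

We use Hinich's criterion [H2]. Let $p\colon\sA\to\sB$ be a functor. Suppose that for every $r\ge0$ and every $\sigma\colon[r]\to\sB$ the homotopy fibre
$$\Lift(\sigma)=\Fun([r],\sA)\times_{\Fun([r],\sB)}\{\sigma\}$$
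is weakly contractible. Then $p$ is the localization at the morphisms which it inverts. (The hypothesis says that the Rezk nerve of $\sA$ relative to these morphisms is levelwise equivalent to that of $\sB$, and the Rezk nerve computes the localization [MG].)

\begin{proof}
By Proposition \ref{prop:base} and Theorem \ref{thm:transfer}, the functors $p=\Pre^n(\gamma)$ and $\Pre^n(s)$ have lifting structures. An object of $\Pre^n(\Weq)$ is a componentwise weak equivalence in $\Pre^n(\sM^\flat)$. By the definitions, a diagram of such objects is fibrant exactly when its target is.

Fix $\sigma\colon[r]\to\Pre^n(\sM_\infty)$. Let $P$ be the poset of nonempty faces of a finite simplicial complex, and let $P^\triangleleft$ be obtained by adding the empty face. Then $P^\triangleleft\times[r]$ is a semilattice, and $P\times[r]$ is an up-set in it. Consider a functor $Y\colon P\to\Lift(\sigma)$, with its underlying diagram $P\times[r]\to\Pre^n(\sM^\flat)$.

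Apply Lemma \ref{lem:up} to $\Pre^n(s)$ and $\varnothing\subset P\times[r]$. It gives a weak equivalence $Y\to Y'$ with $Y'$ fibrant. Since $p$ inverts this map, we may regard it as a natural transformation of functors $P\to\Lift(\sigma)$. Next apply the same lemma to $p$ and $P\times[r]\subset P^\triangleleft\times[r]$, over the composite of $\sigma$ with the projection to $[r]$. It extends $Y'$ to a functor $P^\triangleleft\to\Lift(\sigma)$. Hence $Y$ is null-homotopic. For empty $P$, the argument shows that $\Lift(\sigma)$ is nonempty.

By simplicial approximation, every homotopy class of maps from a sphere to the realization of $\Lift(\sigma)$ is represented on an iterated barycentric subdivision of the boundary of a simplex. Such a subdivision is the nerve of a poset $P$ as above. Therefore $\Lift(\sigma)$ is weakly contractible.

The functor $\gamma$ inverts exactly the weak equivalences. So $p$ inverts exactly the componentwise weak equivalences, and $\sL_n(\sM^\flat)$ is the preimage of the full subcategory $\sL_n(\sM_\infty)$. The criterion therefore applies to $\sL_n(\sM^\flat)\to\sL_n(\sM_\infty)$. Lemma \ref{lem:add} gives the second equivalence.
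\end{proof}

Take $\sM=\Alg(\kk)$. The symmetric monoidal functor $\Ch^\flat(\kk)\to\sD(\kk)$ induces a symmetric monoidal functor $\Alg^\flat(\kk)\to\Alg_{E_1}(\sD(\kk))$. By [L2, 4.1.8.4], this is the localization at quasi-isomorphisms. Theorem \ref{thm:general} and additivity now show that the composite
$$\Phi_n\colon\sL_n(\Alg^\flat(\kk))\to\Alg_{E_n}(\Alg_{E_1}(\sD(\kk)))\simeq\Alg_{E_{n+1}}(\sD(\kk))$$
is the localization at the weak equivalences. The underlying $E_1$-algebra of $\Phi_n(X)$ is $X_{1,\dots,1}$.

\begin{remark}
Complexes under $\kk$ also form a category of dg type, with localization $\Alg_{E_0}(\sD(\kk))$. A Leinster monoid in complexes lifts uniquely to this category, through the maps $X_0\to X_m$. Hence $\sL_n(\Ch^\flat(\kk))[W^{-1}]\simeq\Alg_{E_n}(\sD(\kk))$ for all $n\ge1$.
\end{remark}

\subsection{\sc The strict functor}\label{ss:strict}
Choose a cofibrant resolution of dg operads $\mathcal R\to C_\bullet(E_{n+1},\kk)$. We need two results.
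\begin{itemize}
\item $\mathcal R$-algebras form a combinatorial model category, whose localization is $\Alg_{E_{n+1}}(\sD(\kk))$, compatibly with underlying complexes [H1, Theorem 4.1.1].
\item A quasi-isomorphism of $\Sigma$-cofibrant dg operads induces a Quillen equivalence between their semi-model categories of algebras [Fr, Theorem 12.5.A].
\end{itemize}

The category $\sL_n(\Alg^\flat(\kk))$ has filtered colimits, computed on components. It is accessible, since it is obtained from $\Alg(\kk)$ by products, inserters, equifiers and inverse images along functors which preserve filtered colimits [AR, Chapter 2]. For flatness, note that it can be tested against a set of ideals and a set of acyclic complexes. So this category is $\mathrm{Ind}_\lambda(\mathscr K)$ for a regular cardinal $\lambda$ and a small full subcategory $\mathscr K$.

A small diagram in the localization of a combinatorial model category comes from a strict diagram [L2, 1.3.4.25]. Hence $\Phi_n|_{\mathscr K}$ lifts to a functor $\mathscr K\to\Alg(\mathcal R)$. Extend this functor to $\mathrm{Ind}_\lambda(\mathscr K)$ by $\lambda$-filtered colimits. Filtered colimits of complexes are homotopy colimits, so both $\Phi_n$ and the localization functor of $\Alg(\mathcal R)$ preserve filtered colimits. The extension is therefore a lift of $\Phi_n$.

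Define $\sY_n$ as this lift, followed by functorial cofibrant replacement and by induction along $\mathcal R\to C_\bullet(E_{n+1},\kk)$. Both operads are $\Sigma$-cofibrant, so the last two steps induce an equivalence of localizations and do not change the underlying $\mathcal R$-algebra up to quasi-isomorphism. Properties (i) and (ii) now follow from those of $\Phi_n$. Theorem \ref{thm1} is proven.\qed

\section{\sc The bar-complex without a grading}\label{sec:bar}

\subsection{}
Let $X$ be a Leinster monoid in $\Alg^\flat(\kk)$. Denote by $F_i\colon X_m\to X_{m-1}$ the map which merges $i$ and $i+1$. For $x\in X_a$ and a subset $S\subset\underline m$ of size $a$, let $x_S\in X_m$ be the image of $x$ under the monotone injection with image $S$. Write $\beta_{a,b}(x)=\sum x'\otimes x''$.

Let $e_m$ be a symbol of degree $-m$. On $\BAR(X)=\bigoplus_{m\ge0}\kk e_m\otimes X_m$ define
\begin{equation}\label{eq:bar}
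\begin{aligned}
d(e_mx)&=(-1)^me_m\,dx+\sum_{i=1}^{m-1}(-1)^ie_{m-1}F_ix,\\
\Delta(e_mx)&=\sum_{a+b=m}\sum(-1)^{b|x'|}\,e_ax'\otimes e_bx'',\\
(e_ax)(e_by)&=(-1)^{b|x|}\sum_{(S,S')}\mathrm{sgn}(S,S')\,e_{a+b}\,x_Sy_{S'} .
\end{aligned}
\end{equation}
The last sum is over the $(a,b)$-shuffles $S\sqcup S'=\underline{a+b}$. The unit and counit come from $X_0=\kk$. In [Sh2] the signs of the differential depend on a multi-degree. Here the Koszul signs have been moved into the coproduct and the product, where only total degrees are needed.

\begin{lemma}
$\BAR(X)$ is a conilpotent dg bialgebra.
\end{lemma}
\begin{proof}
Apart from the internal differential, each map in \eqref{eq:bar} is a sum of tensor products of an operation on the symbols $e_m$ with a degree $0$ chain map on the $X_m$, formed by the Koszul rule. So compatibility with the internal differential is automatic.

Each remaining axiom has at most three inputs $x_i\in X_{m_i}$. All structure maps of $X$ are algebra maps. Hence each side of the axiom expands as a sum of terms
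$$X(f_1)(x_1)\cdots X(f_r)(x_r),$$
where the $f_i\colon(m_i)\to T$ are morphisms of necklaces with a common target. The coefficient of a term is an integer independent of $X$, times a Koszul sign which is the same on both sides. It suffices to compare these integers.

For this, take $X_m=A^{\otimes m}$, with $A$ a polynomial ring over $\mathbb Z$ in degree $0$. Let the inputs be tensor products of variables, all distinct. Then different tuples $(f_i)$ give different basis elements. In this case \eqref{eq:bar} is the classical bar construction of the augmented commutative algebra $\mathbb Z\oplus A$ with its shuffle product, which is a dg bialgebra. So the integers agree. Conilpotence is clear.
\end{proof}

Let $\overline B=\bigoplus_{m\ge1}\kk e_m\otimes X_m$ and put
$$\sY(X)=\bigoplus_{r\ge1}\big(\overline B[-1]\big)^{\otimes r},\qquad d[u]=-[du]+\sum(-1)^{|u'|}[u'|u''],$$
where $\sum u'\otimes u''$ is the reduced coproduct. This is a non-unital dg algebra under concatenation.

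By a \emph{brace algebra} we mean a non-unital algebra over the McClure--Smith operad $\mathcal S_2$ [MS]. The cobar-complex of a conilpotent dg bialgebra is naturally a brace algebra. This is the Tamarkin--Kadeishvili construction [Kad] used in [Sh2]; the signs over an arbitrary ring are given in [Y, Section 2]. We need only the formula $[u]\{[v]\}=(-1)^{|u|-1}[uv]$. It shows that for primitive cycles $u,v$ of degree $-1$, the Gerstenhaber bracket of $[u]$ and $[v]$ is $\pm[uv+vu]$.

\begin{lemma}\label{lem:qis}
The map $\iota\colon X_1\to\sY(X)$, $x\mapsto[e_1x]$, is a quasi-isomorphism and is multiplicative on cohomology. The non-unital dg algebras $X_1$ and $\sY(X)$ are naturally quasi-isomorphic.
\end{lemma}
\begin{proof}
Filter $\sY(X)$ by the total weight $m=m_1+\dots+m_r$, as in [Sh2]. The piece of weight $1$ is $X_1$. Up to a shift, the quotient of weight $m\ge2$ is the total complex of the $(m-1)$-cube formed by the $X(T)$ with $|T|=\underline m$ and the bijective morphisms between them. All edges of this cube are quasi-isomorphisms, so the quotient is acyclic. Thus $\iota$ is a quasi-isomorphism. Neither this argument nor the dg algebra structure of $\sY(X)$ uses the products in the $X_m$.

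Let $X'$ be the Leinster monoid in complexes given by $X'_m=X_1^{\otimes m}$ and the product of $X_1$. The maps
$$x_1\otimes\dots\otimes x_m\mapsto(x_1)_{\{1\}}\cdots(x_m)_{\{m\}},$$
which also underlie the $A_\infty$-morphism of [Sh2], form a morphism $X'\to X$ of Leinster monoids in complexes. This holds because all structure maps of $X$ are unital algebra maps. The coalgebra $\BAR(X')$ is the classical bar construction of $X_1$, regarded as non-unital. So we get dg algebra maps $X_1\leftarrow\sY(X')\to\sY(X)$, the first being the bar-cobar counit. Their composites with $\iota\colon X_1\to\sY(X')$ are the identity and $\iota$. The remaining claims follow.
\end{proof}

\subsection{\sc A Leinster monoid with a nonzero bracket}
\begin{lemma}\label{lem:example}
There are a Leinster monoid $X$ in $\Alg^\flat(\kk)$ and two classes in $H^0(\sY(X))$ whose bracket is sent to $1$ by some $\kk$-linear functional on $H^{-1}(\sY(X))$.
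\end{lemma}
\begin{proof}
Let $R_m$ be the commutative dg algebra
$$R_m=\bigotimes_{i}(\kk\oplus\kk c_i)\otimes\bigotimes_{i\ne j}(\kk\oplus\kk h_{ij}\oplus\kk z_{ij}),\qquad i,j\in\underline m .$$
Each factor is a square-zero extension of $\kk$. The degrees are $|c_i|=|h_{ij}|=-1$ and $|z_{ij}|=0$, and the differential is given by $dh_{ij}=z_{ij}$ and $dc_i=0$. Put $z_{ii}=0$.

Let $X_m$ be generated over $R_m$ by cycles $a_i,b_i$ of degree $0$, commuting with $R_m$, with the relations
$$[a_i,a_j]=[b_i,b_j]=0,\qquad [a_i,b_j]=z_{ij}.$$
It is the Ore extension of $R_m[b_1,\dots,b_m]$ by the commuting derivations $\sum_jz_{ij}\,\partial/\partial b_j$. Hence it is free over $R_m$ on the ordered monomials in the $a_i$ and $b_i$, and it is flat.

A monotone map $f$ acts on the generators by applying $f$ to all indices, with one exception. If $f(i)=f(j)$, then $h_{ij}$ goes to $c_{f(i)}$ for $i<j$, and to $0$ for $i>j$. These rules respect the relations and the differential, and monotonicity makes them functorial.

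The map $\beta$ kills $h_{ij}$ and $z_{ij}$ when $i$ and $j$ lie on different sides of the cut. It sends every other generator to the corresponding generator of its tensor factor. It is a natural and coassociative map of dg algebras. It is a quasi-isomorphism, because each augmentation $\kk\oplus\kk h_{ij}\oplus\kk z_{ij}\to\kk$ is a homotopy equivalence. So $X$ is a Leinster monoid, and $X_1=\kk[a,b]\otimes(\kk\oplus\kk c)$ with zero differential.

Put $u=e_1a$, $v=e_1b$ and $w=e_2(h_{12}-h_{21})$. All three are primitive, and \eqref{eq:bar} gives
$$uv+vu=e_2(a_1b_2-a_2b_1+b_1a_2-b_2a_1)=e_2(z_{12}-z_{21})=dw+e_1c .$$
Thus the bracket of $\iota(a)$ and $\iota(b)$ is $\pm\iota(c)$ in cohomology. The element $c$ belongs to a basis of $H^{-1}(X_1)$, which proves the lemma.
\end{proof}

\section{\sc A proof of Theorem \ref{thm2}}\label{sec:two}

Let $\sE$ be the $\infty$-category of non-unital $E_2$-algebras in $\sD(\kk)$, and let $U\colon\sE\to\sD(\kk)$ be the forgetful functor. The operad $\mathcal S_2$ is $\Sigma$-cofibrant and quasi-isomorphic to $C_\bullet(E_2,\kk)$ [MS]. The two results quoted in Section \ref{ss:strict} apply equally to the non-unital operads. They identify $\sE$ with the localization of brace algebras. This identification respects underlying complexes, the product on cohomology, and the bracket up to sign.

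\begin{prop}\label{prop:rigid}
Let $\Theta\colon\sE\to\sE$ be a functor with an equivalence $U\Theta\simeq U$. Assume that:
\begin{itemize}
\item[(i)] the resulting isomorphism $H^\bullet(\Theta A)\cong H^\bullet(A)$ preserves products for every $A$;
\item[(ii)] for some $A$, the bracket of two classes in $H^0(\Theta A)$ is sent to $1$ by a $\kk$-linear functional.
\end{itemize}
Then $\Theta$ is an equivalence.
\end{prop}

The proof is given in Section \ref{sec:rigid}.

By Lemma \ref{lem:qis}, $\sY$ preserves weak equivalences. Since $\Phi_1$ is a localization, $\sY\simeq\Psi\Phi_1$ for a functor
$$\Psi\colon\Alg_{E_2}(\sD(\kk))\to\sE .$$
By the same lemma, $\Psi$ commutes with the forgetful functors to $\sD(\kk)$ and preserves the product on cohomology.

Let $j\colon\Alg_{E_2}(\sD(\kk))\to\sE$ forget the unit, and let $A\mapsto A^+=\kk\oplus A$ be its left adjoint. Define
$$\Theta(A)=\mathrm{fib}\big(\Psi(A^+)\to\Psi(\kk)\big).$$
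Then $U\Theta\simeq U$. Condition (i) holds, because both cohomology rings are the same ideal of $H^\bullet(A^+)$.

For a unital algebra $A$, the counit $(jA)^+\to A$ gives a natural map
$$\Theta(jA)\to\Psi((jA)^+)\to\Psi(A).$$
It is an equivalence on underlying complexes, so $\Psi\simeq\Theta j$. Condition (ii) now follows from Lemma \ref{lem:example}. Hence $\Theta$ is an equivalence.

Let $\sE^{\mathrm{qu}}\subset\sE$ be the subcategory described in Theorem \ref{thm2}. Multiplication by a cohomological unit is an equivalence and is idempotent up to homotopy, so it is homotopic to the identity. Thus $\sE^{\mathrm{qu}}$ is Lurie's $\infty$-category of quasi-unital $E_2$-algebras, and $j$ is an equivalence onto it [L2, 5.4.4.5]. By (i), $\Theta$ restricts to a self-equivalence of $\sE^{\mathrm{qu}}$. Therefore $\Psi\simeq\Theta j$ is an equivalence onto $\sE^{\mathrm{qu}}$. Together with Section \ref{sec:bar}, this proves Theorem \ref{thm2}.\qed

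\section{\sc Proofs of Lemma \ref{lem:posets} and Proposition \ref{prop:cell}}\label{sec:cell}

\subsection{\sc A criterion for pushouts}
The next lemma is an instance of the description of pushouts along fully faithful functors due to Haine, Ramzi and Steinebrunner [HRS]. We include a proof.

Let $h\colon B\to D$ be a functor of small ordinary categories, let $C\subset D$ be a full subcategory, and put $A=h^{-1}(C)$. For a morphism $f\colon hb\to d$, let $\Fact(f)$ be the category of pairs $(u\colon b\to a,\ v\colon ha\to d)$ with $a\in A$ and $v\circ h(u)=f$. For $f\colon d\to hb$, define $\Fact'(f)$ dually.

\begin{lemma}\label{lem:exc}
Assume that $h$ maps the objects outside $A$ bijectively to the objects outside $C$. Assume also that for all $b,b'\notin A$ and $c\in C$:
\begin{itemize}
\item[(1)] $\Fact(f)$ is weakly contractible for every $f\colon hb\to c$, and so is $\Fact'(f)$ for every $f\colon c\to hb$;
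\item[(2)] for every $f\colon hb'\to hb$, either $f$ has exactly one preimage $b'\to b$ and $\Fact(f)$ is empty, or $f$ has no preimage and $\Fact(f)$ is weakly contractible.
\end{itemize}
Then $D$ is the pushout $B\sqcup_AC$ in $\infty$-categories.
\end{lemma}
\begin{proof}
Let $E$ be the pushout, and denote the two functors from $A$ by $i\colon A\to B$ and $g\colon A\to C$. A presheaf of spaces on $E$ is a pair $(F,G)$ of presheaves on $B$ and $C$ with an equivalence $i^*F\simeq g^*G$. Write $i_!,g_!$ for left Kan extension, so that $i^*i_!\simeq\mathrm{id}$.

By adjunction, evaluation at $c\in C$ is corepresented by the pair
$$G=C(-,c),\qquad F=i_!g^*G.$$
Likewise, with $y=B(-,b)$, evaluation at $b\in B$ is corepresented by
$$G=g_!i^*y,\qquad F=y\sqcup_{i_!i^*y}i_!g^*G .$$
So these are the representable presheaves of $E$.

The first pair shows that $C\to E$ is fully faithful, and that $E(b,c)$ is the disjoint union of the spaces $|\Fact(f)|$ over $f\colon hb\to c$. The second shows that $E(c,b)$ is the disjoint union of the $|\Fact'(f)|$ over $f\colon c\to hb$. For $b\notin A$, these agree with the mapping sets of $D$ by (1). In particular, $G\simeq D(-,hb)|_C$ in the second pair.

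Let also $b'\notin A$. By (2), no morphism $b'\to b$ factors through $A$, so $(i_!i^*y)(b')$ is empty. Hence
$$E(b',b)\simeq B(b',b)\sqcup\coprod_{f\colon hb'\to hb}|\Fact(f)|\simeq D(hb',hb),$$
again by (2). Thus $E\to D$ is fully faithful, and it is surjective on objects.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:posets}]
Apply Lemma \ref{lem:exc} to $B=Q\times(Q'\setminus x')$, $C=(Q\setminus x)\times Q'$ and $D=(Q\times Q')\setminus(x,x')$. In (2) the first alternative always holds. For $f\colon(x,b)\to(q,q')$ with $q>x$, one has
$$\Fact(f)=\{z\mid x<z\le q\}\times\{z'\ne x'\mid b\le z'\le q'\}.$$
The first factor has a greatest element and the second has a least one, so the product is weakly contractible. The case of $\Fact'$ is dual. Finally, the union of nerves is a pushout along monomorphisms, so it computes the pushout in $\infty$-categories.
\end{proof}

\subsection{\sc A proof of Proposition \ref{prop:cell}}
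The first two claims hold because $\sN_0$ is a point and $\sN$ is the increasing union of the $\sN_m$.

Write $K=K_m$, and let $\mathrm{Fr}$ denote the free monoid on a simplicial set. It suffices to show that $\sN_m$ is the pushout of
\begin{equation}\label{eq:push}
\sN_{m-1}\longleftarrow\mathrm{Fr}(\partial K)\longrightarrow\mathrm{Fr}(K)
\end{equation}
in monoidal $\infty$-categories. The proposition then follows by mapping into $\Fun([r],\sC)$ for all $r$.

\emph{Step 1: reduction to a pushout of categories.} Monoidal $\infty$-categories are presented by monoids in simplicial sets with the Joyal model structure [L2, 4.1.8.4]. Let $Z$ be the strict pushout of \eqref{eq:push} in simplicial monoids. Let $\partial(K^j)\subset K^j$ be the union of the simplicial subsets $K^{i-1}\times\partial K\times K^{j-i}$. By [SS, proof of Lemma 6.2], $Z$ is the colimit of simplicial sets $Z_j$, where $Z_0=\sN_{m-1}$ and $Z_j$ is the pushout of
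$$Z_{j-1}\longleftarrow\sN_{m-1}^{\,j+1}\times\partial(K^j)\longrightarrow\sN_{m-1}^{\,j+1}\times K^j .$$
These are homotopy pushouts. It follows that $Z$ does not change up to equivalence when $\sN_{m-1}$ is replaced by a weakly equivalent monoid under $\mathrm{Fr}(\partial K)$. So $Z$ is the homotopy pushout of \eqref{eq:push}.

For $T\in\sN_m$, let $w(T)$ be the number of beads of size $m$, which we call \emph{large}. Let $\sN^{(j)}\subset\sN_m$ be the full subcategory where $w\le j$. We prove by induction on $j$ that $Z_j\to\sN^{(j)}$ is a categorical equivalence. Put
$$B=\sN_{m-1}^{\,j+1}\times K^j,\qquad C=\sN^{(j-1)},\qquad D=\sN^{(j)},$$
and let $h\colon B\to D$ be the concatenation $T_0\otimes\kappa(z_1)\otimes T_1\otimes\dots\otimes\kappa(z_j)\otimes T_j$. Then $A=h^{-1}(C)$ consists of the tuples in which some $z_i\ne o$. Repeated use of Lemma \ref{lem:posets} shows that $\sN_{m-1}^{\,j+1}\times\partial(K^j)\to A$ is a categorical equivalence. It therefore remains to check the hypotheses of Lemma \ref{lem:exc}. The condition on objects is clear.

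\emph{Step 2: the categories of factorizations.} Under a quotient in $\sN_m$, the preimage of a large bead is a large bead, mapped bijectively. Under an inclusion, the image of a large bead is a large bead. So $w$ cannot increase along a quotient or decrease along an inclusion. In particular, $\im f\in C$ whenever the source or the target of $f$ is in $C$.

Let $b\notin A$ and $T=hb$, and let $f\colon T\to T'$ be a morphism of $D$. Given an object $(u,v)$ of $\Fact(f)$, factor each $\sN_{m-1}$-component of $u$ through its image. This defines a right adjoint to the inclusion of the full subcategory where $h(u)$ is a quotient. That subcategory is the poset of quotients $T\to T''$ with $w(T'')<j$ through which $T\to\im f$ factors. If $w(\im f)<j$, this poset has the greatest element $\im f$. If $w(\im f)=j$, it is empty. Thus $\Fact(f)$ is weakly contractible in the first case and empty in the second.

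Now let $f\colon T'\to T$ with $T'\in C$. Taking images in the same way gives a left adjoint from $\Fact'(f)$ to the poset of subsets of $|T|$ which contain the image of $f$ but do not contain all large beads. This poset has a least element, the image of $f$. We have proven (1).

Finally, let $f\colon hb'\to hb$ with $b,b'\notin A$. The equality $w(\im f)=j$ holds exactly when, for each $i$, the preimage of the $i$-th large bead of the target is the $i$-th large bead of the source, mapped bijectively. This means that $f=f_0\otimes\mathrm{id}\otimes f_1\otimes\dots\otimes\mathrm{id}\otimes f_j$ for unique morphisms $f_i$ of $\sN_{m-1}$. So $f$ has one preimage $b'\to b$ if $w(\im f)=j$, and none otherwise. This proves (2).\qed

\section{\sc A proof of Proposition \ref{prop:rigid}}\label{sec:rigid}

Let $F$ be the left adjoint of $U$. For $V\in\sD(\kk)$, the map $V\to UF(V)\simeq U\Theta F(V)$ extends to a morphism $\eta_V\colon F(V)\to\Theta F(V)$ in $\sE$. The functor $U$ is monadic. By [L2, 4.7.3.16], it therefore suffices to prove that every $\eta_V$ is an equivalence. We regard $\eta$ as an endomorphism of the functor
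$$UF=\bigoplus_{r\ge1}F_r,\qquad F_r(V)=\big(C_\bullet(E_2(r),\kk)\otimes V^{\otimes r}\big)_{h\Sigma_r}.$$

\emph{Step 1: reduction to the homology operad.} We use the standard argument behind Pirashvili's vanishing lemma in functor homology. Let $G$ be an endofunctor of $\sD(\kk)$. The functor $G(V_1\oplus\dots\oplus V_r)$ splits naturally into summands indexed by the subsets of the variables. Each summand depends only on its own variables and vanishes when one of them is zero. Mapping spectra between functors of two different such types vanish. Let $\cre_rG$ be the summand involving all the variables.

Put $T_r(V)=V^{\otimes r}$ and $t(V_1,\dots,V_r)=V_1\otimes\dots\otimes V_r$. The diagonal and the direct sum are adjoint on both sides, so there are equivalences of mapping spectra
\begin{equation}\label{eq:cr}
\map(T_r,G)\simeq\map(t,\cre_rG),\qquad \map(G,T_r)\simeq\map(\cre_rG,t).
\end{equation}
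Since $\cre_rT_s=0$ for $s<r$, it follows that $\map(T_r,T_s)=0$ for $r\ne s$.

The space $E_2(r)$ is equivariantly homotopy equivalent to a finite free $\Sigma_r$-complex. Hence $F_r$ is a finite iterated extension of shifts of $T_r$. The components $F_r\to F_s$ of $\eta$ therefore vanish for $r\ne s$, and it suffices to treat the components $\eta_r\colon F_r\to F_r$.

The cofibre $G$ of $\eta_r$ is again a finite iterated extension of shifts of $T_r$. If $\cre_rG=0$, then \eqref{eq:cr} gives $\map(G,G)=0$, so $G=0$. Now
$$\cre_rF_r=C_\bullet(E_2(r),\kk)\otimes V_1\otimes\dots\otimes V_r$$
preserves colimits in each variable. So it is enough to test $\cre_r\eta_r$ at $V_1=\dots=V_r=\kk$, where it induces an endomorphism $\bar\eta_r$ of $H_\bullet(E_2(r),\kk)$. This module is finitely generated. We conclude that $\eta_r$ is an equivalence as soon as $\bar\eta_r$ is surjective.

\emph{Step 2: arity two.} The module $H_\bullet(E_2(2),\kk)$ is free on the product $x_1x_2$ and the bracket $\{x_1,x_2\}$, which have different degrees. The map $\bar\eta_2$ sends them to the product and the bracket computed in $\Theta F(\kk^2)$. By (i), it fixes $x_1x_2$. It multiplies $\{x_1,x_2\}$ by some $\mu\in\kk$. By naturality, for every $A$ the bracket of two degree $0$ classes in $\Theta A$ is $\mu$ times their bracket in $A$. By (ii), $\mu$ is invertible. So $\eta_2$ is an equivalence.

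\emph{Step 3: all arities.} We claim that the image of $H^\bullet(\eta_V)$ is closed under the product and the bracket of $F(V)$. Let $x=\eta_V(x')$ and $y=\eta_V(y')$ have degrees $p$ and $q$, and put $V'=\kk[-p]\oplus\kk[-q]$. Let $g,g'\colon F(V')\to F(V)$ send the two generators to $x,y$ and to $x',y'$, respectively. Then
$$\Theta(g)\circ\eta_{V'}\simeq\eta_V\circ g',$$
because both sides send the generators to $x$ and $y$. By Step 2, the product and the bracket of the generators of $F(V')$ lie in the image of $H^\bullet(\eta_{V'})$. The maps $\Theta(g)$ and $g$ agree on underlying complexes. Hence $xy$ and $\{x,y\}$ lie in the image of $H^\bullet(\eta_V)$, as claimed.

Take $V=\kk^r$. The image contains the generators, and the operad $H_\bullet(E_2,\kk)$ is generated in positive arities by the product and the bracket [Co], [Si]. So the image contains the multilinear summand $H_\bullet(E_2(r),\kk)$. Since $H^\bullet(\eta_V)$ respects the splittings of Step 1, the map $\bar\eta_r$ is surjective. Proposition \ref{prop:rigid} is proven.\qed

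\end{document}
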